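# A short proof of the Σ₁-provability theorem for Heyting Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardeshir and Mojtahedi proved that the $\Sigma_1$-provability logic of Heyting Arithmetic is the decidable modal logic $\mathsf{iH}_\sigma$. We give a short proof of soundness, completeness and decidability from standard facts about arithmetization. Its core is a Solovay function with a single transition rule, which refers only to ordinary $\mathsf{HA}$-proofs.

## 1. Previous work and what is new

The theorem is due to Ardeshir and Mojtahedi [1]. Their proof turns modal Kripke models into first-order Kripke models of $\mathsf{HA}$. It uses interpretability over $\mathsf{PA}$, a Solovay function with inconsistency ranks, and a quantitative form of q-realizability. Even the proof that this function is constant takes a chain of lemmas.

The simplest previous proof I know is that of Visser and Zoethout [12]. They prove a Solovay-style theorem for theories with two provability predicates satisfying $A\to\triangle A$ and, for $\Sigma_1$-sentences $S$, $\Box\triangle S\to\Box S$. They construct such a theory using slow provability and a provability translation, and then transfer the result to $\mathsf{HA}$. Sierra Miranda [8] studies this method for fragments of $\mathsf{HA}$. Both [1] and [12] rely on Visser's NNIL algorithm and its arithmetical soundness [11]. The theorem is in turn an input to Mojtahedi's work on the full provability logic of $\mathsf{HA}$ [7].

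**What is new** is the arithmetical completeness argument of Section 4. It has two ingredients.

- The Solovay function has one rule, which serves both accessibility relations. It is constant for the same immediate reason as Solovay's original function [9].
- The truth lemma expresses failure of a formula at a node by $\Sigma_1$-preservativity. The properties of preservativity that it needs are already needed for soundness.

Thus we need no slow provability, second modality, or auxiliary theory with a completeness principle. We also need no ranks, realizability, interpretability, or first-order Kripke models.

The supporting results are known, but we prove them too, so that no difficulty is moved into a citation. Section 3 follows the method of de Jongh and Visser [11]. Section 5 recasts Visser's NNIL reduction as an induction on a set of subformulas. It also merges the conservativity and Kripke completeness theorems of [1] into one canonical model argument.

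Two ideas in Section 4 have earlier sources. Moves triggered by witnesses to $\Sigma_1$-sentences come from the logic of $\Pi_1$-conservativity (Hájek–Montagna [4], Japaridze [6]). Consulting an earlier value of the function before moving comes from Berarducci [2], and is also used in [1].

## 2. The theorem

Modal formulas are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$. Put $\top:=\bot\to\bot$ and $\boxdot A:=A\wedge\Box A$. A formula is

- *basic* if it is a variable, $\bot$, or of the form $\Box B$;
- *NOI* if it is built from basic formulas by $\wedge$ and $\vee$;
- *TNNIL* if every implication in it, including those under boxes, has a NOI antecedent.

The logic $\mathsf{iK4}$ is intuitionistic propositional logic $\mathsf{IPC}$ in this language, with the axioms $\Box(A\to B)\to(\Box A\to\Box B)$ and $\Box A\to\Box\Box A$, modus ponens, and necessitation.

Define $A^l$ and $[B]A$ as follows. Both operations fix basic formulas and commute with $\wedge$, and

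$$(C\vee D)^l=\boxdot C^l\vee\boxdot D^l,\qquad (C\to D)^l=\begin{cases}C\to D^l&\text{if $C$ is NOI,}\\ C\to D&\text{otherwise,}\end{cases}$$

$$[B]\,(C\vee D)=[B]C\vee[B]D,\qquad [B]\,(C\to D)=B\to(C\to D).$$

Let $\blacktriangleright$ be the least relation satisfying the following conditions.

- **A1.** If $\mathsf{iK4}\vdash A\to B$, then $A\blacktriangleright B$.
- **A2.** If $A\blacktriangleright B$ and $B\blacktriangleright C$, then $A\blacktriangleright C$.
- **A3.** If $C\blacktriangleright A$ and $C\blacktriangleright B$, then $C\blacktriangleright A\wedge B$.
- **A4.** If $A\blacktriangleright B$, then $\Box A\blacktriangleright\Box B$.
- **B1.** If $A\blacktriangleright C$ and $B\blacktriangleright C$, then $A\vee B\blacktriangleright C$.
- **B2.** If $B=\bigwedge_i(E_i\to F_i)$, then $(B\to C)\blacktriangleright [B]C\vee\bigvee_i[B]E_i$.
- **B3.** If $A\blacktriangleright B$ and $P$ is basic, then $(P\to A)\blacktriangleright(P\to B)$.

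As in [1], $\mathsf{iH}_\sigma$ extends $\mathsf{iK4}$, with the same rules, by the axioms

- $\Box(\Box A\to A)\to\Box A$ (Löb's axiom);
- $p\to\Box p$ for variables $p$;
- $\Box A\to\Box A^l$ (the extended Leivant principle);
- $\Box A\to\Box B$ whenever $A\blacktriangleright B$.

In arithmetic, $\Box$ denotes the usual $\Sigma_1$ provability predicate of $\mathsf{HA}$. Free variables under a provability predicate stand for their numerals. A $\Sigma_1$-formula has the form $\exists y\,\delta$ with $\delta\in\Delta_0$. We tacitly put finite conjunctions and disjunctions of $\Sigma_1$-formulas in this form.

A *$\Sigma_1$-substitution* $\sigma$ assigns $\Sigma_1$-sentences to variables. It extends to all modal formulas by commuting with the connectives and $\Box$. Note that $\sigma A$ is $\Sigma_1$ when $A$ is NOI.

> **Theorem** (Ardeshir–Mojtahedi). $\mathsf{iH}_\sigma\vdash A$ if and only if $\mathsf{HA}\vdash\sigma A$ for every $\Sigma_1$-substitution $\sigma$. Moreover, $\mathsf{iH}_\sigma$ is decidable.

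### Standard facts

We use the truth of $\mathsf{HA}$ in $\mathbb N$, the diagonal lemma, the derivability conditions, Löb's theorem, and the four facts below.

Let $\mathsf{HA}_n$ consist of Robinson's axioms, including the definition of $\le$, and the induction axioms with code at most $n$. Write $\Box_n$ for its provability predicate. We only consider $n$ above a fixed bound large enough for F1.

- **F1. $\Sigma_1$-completeness.** $\mathsf{HA}\vdash S\to\Box_nS$ for all $n$ and all $\Sigma_1$-formulas $S$.
- **F2. Reflection for finite fragments.** Given a sentence $\varphi$, we have $\mathsf{HA}\vdash\Box_n\varphi\to\varphi$ for all $n$. See [10], or [11, Theorem 8.1].
- **F3. Markov's rule.** For $\Sigma_1$-sentences $S,S'$, if $\mathsf{HA}\vdash S\to\neg\neg S'$, then $\mathsf{HA}\vdash S\to S'$. This follows by Friedman's translation [3] with respect to $S'$.
- **F4. Bounded truth.** There is a primitive recursive truth predicate for $\Delta_0$-formulas whose Tarski biconditionals are all provable in $\mathsf{HA}$. The usual proof [5, Chapter I] is constructive, since $\Delta_0$-formulas are decidable.

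Each of F1–F4 is itself provable in $\mathsf{HA}$. For F2, for example, this means $\mathsf{HA}\vdash\forall n\,\Box(\Box_n\varphi\to\varphi)$.

## 3. Preservativity and soundness

For arithmetical sentences $\varphi,\psi$, write $\varphi\rhd\psi$ if

$$\mathsf{HA}\vdash\text{“for every $\Sigma_1$-sentence $S$, if }\Box(S\to\varphi)\text{ then }\Box(S\to\psi)\text{”}.$$

This is the provable form of Visser's $\Sigma_1$-preservativity.

We use de Jongh's translation. Given a number $n$ and a sentence $\chi$, abbreviate $\Box_n(\chi\to\varphi)$ by $\triangle\varphi$. The translation $\varphi\mapsto\varphi^\triangle$ fixes atomic formulas and $\bot$, commutes with $\wedge,\vee,\exists$, and satisfies

$$(\varphi\to\psi)^\triangle=(\varphi^\triangle\to\psi^\triangle)\wedge\triangle(\varphi\to\psi),\qquad(\forall x\,\varphi)^\triangle=(\forall x\,\varphi^\triangle)\wedge\triangle\forall x\,\varphi.$$

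**Lemma 1.** The following hold, provably in $\mathsf{HA}$ and uniformly in $n$ and the formulas.

- (a) $\mathsf{HA}\vdash\varphi^\triangle\to\triangle\varphi$.
- (b) $\mathsf{HA}\vdash S^\triangle\leftrightarrow S$ for $S\in\Sigma_1$.
- (c) If $\mathsf{HA}_n\vdash\varphi$, then $\mathsf{HA}\vdash\varphi^\triangle$.

*Proof.* (a) Use induction on $\varphi$. Atoms are covered by F1, the cases $\wedge,\vee,\exists$ by the induction hypothesis, and the cases $\to,\forall$ by the definition.

(b) Use induction on $\Delta_0$-formulas. Each added conjunct $\triangle\delta$ accompanies a formula equivalent to the $\Delta_0$-formula $\delta$, so it is redundant by F1. The translation commutes with the outer $\exists$.

(c) We show by induction on natural deduction derivations that $\Gamma\vdash_{\mathsf{HA}_n}\varphi$ implies $\Gamma^\triangle\vdash_{\mathsf{HA}}\varphi^\triangle$. By (a) and the derivability conditions,

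$$\Gamma\vdash_{\mathsf{HA}_n}\varphi\quad\text{implies}\quad\Gamma^\triangle\vdash_{\mathsf{HA}}\triangle\varphi.\tag{1}$$

This supplies the extra conjunct in $\to$-introduction and $\forall$-introduction. Apart from that conjunct, every logical rule translates to itself, since the translation commutes with substitution up to provable equivalence.

Having treated the introduction rules, we may check the axioms in rule form. Robinson's axioms become rules whose premises and conclusions contain neither $\to$ nor $\forall$, so the translation leaves them unchanged. For induction, the translations of $\varphi(0)$ and $\forall x(\varphi(x)\to\varphi(x+1))$ yield $\forall x\,\varphi^\triangle$ by induction in $\mathsf{HA}$, and they yield $\triangle\forall x\,\varphi$ by (1).

All three arguments are primitive recursive constructions of proofs, which $\mathsf{HA}$ verifies by the same inductions. ∎

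**Lemma 2.**

- **P1.** If $\mathsf{HA}\vdash\varphi\to\psi$, then $\varphi\rhd\psi$. The relation $\rhd$ is transitive. If $\theta\rhd\varphi$ and $\theta\rhd\psi$, then $\theta\rhd\varphi\wedge\psi$.
- **P2.** If $\varphi\rhd\psi$, then $\mathsf{HA}\vdash\Box\varphi\to\Box\psi$.
- **P3.** If $\varphi\rhd\psi$ and $S'$ is a $\Sigma_1$-sentence, then $(S'\to\varphi)\rhd(S'\to\psi)$.
- **P4.** $\varphi\rhd\boxdot\varphi$.
- **P5.** If $\varphi\rhd\theta$ and $\psi\rhd\theta$, then $\varphi\vee\psi\rhd\theta$.

*Proof.* P1 is immediate. For P2, take a provable $S$. For P3, replace $S$ by $S\wedge S'$. For P4, note that $\Box(S\to\varphi)$ gives $\Box(\Box S\to\Box\varphi)$, while F1 gives $\Box(S\to\Box S)$.

For P5, reason in $\mathsf{HA}$. Suppose $S\to\varphi\vee\psi$ is provable, say in $\mathsf{HA}_n$. By Lemma 1 with $\chi=\top$, the sentence $S\to\triangle\varphi\vee\triangle\psi$ is provable. The $\Sigma_1$-sentence $\triangle\varphi$ provably implies $\varphi$ by F2, so it provably implies $\theta$. The same holds for $\triangle\psi$. Hence $S\to\theta$ is provable. ∎

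**Proposition 3 (soundness).** If $\mathsf{iH}_\sigma\vdash A$, then $\mathsf{HA}\vdash\sigma A$ for every $\Sigma_1$-substitution $\sigma$.

*Proof.* The axioms and rules of $\mathsf{iK4}$, Löb's axiom, and $p\to\Box p$ are sound by the standard facts. By P2, it remains to show that $\sigma A\rhd\sigma(A^l)$, and that $A\blacktriangleright B$ implies $\sigma A\rhd\sigma B$.

The first claim follows by induction on $A$. Besides P1, use P4 and P5 for disjunctions, and P3 for implications with a NOI antecedent.

For the second claim, A1–A3 are covered by P1, A4 by P2 and P1, B1 by P5, and B3 by P3.

For B2, let $B=\bigwedge_i(E_i\to F_i)$ and reason in $\mathsf{HA}$. Suppose $\mathsf{HA}_n\vdash S\to(\sigma B\to\sigma C)$, and take $\chi=\sigma B$. By Lemma 1,

$$\mathsf{HA}\vdash S\to\big((\sigma B)^\triangle\to(\sigma C)^\triangle\big).\tag{2}$$

For a modal formula $D$, define a $\Sigma_1$-sentence $D^\sharp$. It is $\sigma D$ if $D$ is basic and $\triangle\sigma D$ if $D$ is an implication, and $\sharp$ commutes with $\wedge,\vee$. Induction on $D$, using Lemma 1 and F2, gives

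$$\mathsf{HA}\vdash(\sigma D)^\triangle\to D^\sharp,\qquad\mathsf{HA}\vdash D^\sharp\to\sigma([B]D).\tag{3}$$

Put $\theta=C^\sharp\vee\bigvee_iE_i^\sharp$. In $\mathsf{HA}+S+\neg\theta$, each $(\sigma E_i)^\triangle$ is refutable by (3). Each $\triangle\sigma(E_i\to F_i)$ is provable by the choice of $\chi$. So this theory proves $(\sigma B)^\triangle$, and then $\theta$ by (2) and (3).

Thus $\mathsf{HA}\vdash S\to\neg\neg\theta$, and F3 gives $\mathsf{HA}\vdash S\to\theta$. By (3), $\mathsf{HA}\vdash S\to\sigma\big([B]C\vee\bigvee_i[B]E_i\big)$. ∎

## 4. The Solovay construction

A *model* consists of a finite poset $(K,\preceq)$, an upward closed valuation of the variables, and a relation $R$ such that

$$wRv\ \Rightarrow\ w\prec v,\qquad\qquad w'\preceq w\mathrel Rv\preceq v'\ \Rightarrow\ w'Rv'.\tag{4}$$

Forcing is intuitionistic forcing along $\preceq$, with $w\Vdash\Box A$ iff $v\Vdash A$ whenever $wRv$. It is upward persistent.

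Fix a model with $K=\{1,\dots,k\}$. Add a node $0$ with $0\prec w$ and $0Rw$ for all $w\in K$. Condition (4) still holds. We do not define forcing at $0$.

We define a primitive recursive function $h:\mathbb N\to K\cup\{0\}$ in terms of the sentences

$$\alpha_w:=\exists x\,(h(x)=w),\qquad\qquad\varepsilon_w:=\alpha_w\to\bigvee_{v\succ w}\alpha_v .$$

The $\Sigma_1$-sentence $\alpha_w$ says that $h$ arrives at $w$. The sentence $\varepsilon_w$ says that if $h$ arrives at $w$, it also exits.

A *request for $v$* is a code $r$ of an $\mathsf{HA}$-proof of a sentence $S\to\varepsilon_v$, where $S$ is a $\Sigma_1$-sentence. It is *active at stage $x$* if $r\le x$ and $S$ has a witness $\le x$. Once active, it stays active.

> **Definition of $h$.** Put $h(0)=0$. Put $h(x+1)=v$ if $h(x)\prec v$ and some request $r$ for $v$ is active at stage $x$ and satisfies $h(r)\,R\,v$. If several $v$ qualify, take the numerically least. If none does, put $h(x+1)=h(x)$.

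As usual, the diagonal lemma supplies the codes of the sentences $\varepsilon_v$, and $\mathsf{HA}$ proves the defining equations. In particular, $\mathsf{HA}$ proves that $h$ is $\preceq$-monotone. By F4, it also proves

$$\text{if $r$ is a request with antecedent $S$, then }\ \Box(S\leftrightarrow\text{“$r$ is eventually active”}).\tag{5}$$

All case distinctions made inside $\mathsf{HA}$ below are decidable.

**Lemma 4.** For $w,v\in K\cup\{0\}$:

- (a) If $v\not\preceq w$, then $\mathsf{HA}\vdash\alpha_v\to\varepsilon_w$.
- (b) If $w\ne0$, then $\mathsf{HA}\vdash\alpha_w\to\Box\bigvee_{wRu}\alpha_u$.
- (c) If $wRv$, then $\mathsf{HA}\vdash\Box\varepsilon_v\to\varepsilon_w$.
- (d) If $0\neq w\preceq v$, then $\varepsilon_v\rhd\varepsilon_w$.
- (e) $\varepsilon_0$ is false in $\mathbb N$.

*Proof.* (a) By monotonicity, any two values of $h$ are comparable. So if $h$ visits both $v$ and $w$, then $v\succ w$.

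(b) Reason in $\mathsf{HA}$ and suppose $h(x)=w$. For each number $r$ and node $v$, the following sentence is provable:

$$\text{if $r$ is an eventually active request for $v$, then }\varepsilon_v.\tag{6}$$

Indeed, if $r$ is not a request for $v$, that fact is provable. If it is one, combine (5) with the proof coded by $r$. Putting finitely many proofs together, we obtain a proof that (6) holds for all $r<x$ and all $v$. Also, $h(x)=w$ is provable.

Now reason inside $\Box$, and put $\gamma=\bigvee_{wRu}\alpha_u$. We show $\alpha_v\to\gamma$ for every $v\in K$, by downward induction in the finite poset. Suppose $\alpha_v$. Since $v\ne0$, the function moved to $v$ because of an active request $r$ for $v$ with $h(r)Rv$.

- If $r\ge x$, then $w=h(x)\preceq h(r)\mathrel Rv$. So $wRv$, and $\gamma$ holds.
- If $r<x$, then (6) gives $\varepsilon_v$. So $\alpha_u$ holds for some $u\succ v$, and the induction hypothesis gives $\gamma$.

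Taking $v=w$ yields $\gamma$, as required.

For (c) and (d), observe that whenever $w\prec v$, $\mathsf{HA}$ proves

$$\text{if a request $r$ for $v$ with $h(r)Rv$ is eventually active, then }\varepsilon_w.\tag{7}$$

To see this, suppose $h(x)=w$ and take a stage $y\ge x$ at which $r$ is active. Either $h(y)\succ w$ already, or $h(y)=w$ and the rule forces $h(y+1)\succ w$.

(c) Reason in $\mathsf{HA}$. A proof of $\varepsilon_v$ yields a request $r$ for $v$ with antecedent $\exists y\,(y=y)$. This request is eventually active. If $h(r)\preceq w$, then $h(r)Rv$, and (7) gives $\varepsilon_w$. Otherwise (a) gives $\varepsilon_w$.

(d) We may assume $w\prec v$. Reason in $\mathsf{HA}$. Let $r$ be a proof of $S\to\varepsilon_v$, and put $z=h(r)$.

- Suppose $zRv$. Then it is provable that $r$ is a request for $v$ with $h(r)Rv$. By (5) and (7), $\Box(S\to\varepsilon_w)$.
- Suppose not $zRv$. Then $z\neq0$, so (b) gives $\Box\bigvee_{zRu}\alpha_u$. No such $u$ satisfies $u\preceq w$, since that would give $zRv$ by (4). So (a) gives $\Box\varepsilon_w$, and hence $\Box(S\to\varepsilon_w)$.

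(e) In $\mathbb N$, the function $h$ has a final value $v$, and $\varepsilon_v$ is false for this $v$. If $v\ne0$, then $h$ moved to $v$ because $\mathsf{HA}\vdash S\to\varepsilon_v$ for some true $S$. This would make $\varepsilon_v$ true. So $v=0$. ∎

Define a $\Sigma_1$-substitution by

$$\sigma p:=\bigvee\{\alpha_v: v\in K,\ v\Vdash p\}.$$

**Lemma 5 (truth lemma).** Let $A$ be TNNIL and $w\in K$.

- (i) If $w\Vdash A$, then $\mathsf{HA}\vdash\alpha_w\to\sigma A$.
- (ii) If $w\nVdash A$ and $A$ is NOI, then $\mathsf{HA}\vdash\sigma A\to\varepsilon_w$.
- (iii) If $w\nVdash A$, then $\sigma A\rhd\varepsilon_w$.

*Proof.* Use simultaneous induction on $A$. For basic formulas, (iii) follows from (ii).

*Atoms.* The case $\bot$ is trivial, as is (i) for a variable $p$. If $w\nVdash p$, every $v\Vdash p$ satisfies $v\not\preceq w$, so Lemma 4(a) gives (ii).

*Conjunction and disjunction.* These follow directly from the induction hypothesis and P1, using P5 for (iii) in the case of a disjunction.

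*$A=\Box B$.* If $w\Vdash A$, then $\mathsf{HA}\vdash\big(\bigvee_{wRu}\alpha_u\big)\to\sigma B$ by (i) for $B$. So Lemma 4(b) gives (i).

If $w\nVdash A$, take $v$ with $wRv$ and $v\nVdash B$. Then $\sigma B\rhd\varepsilon_v$, so $\mathsf{HA}\vdash\Box\sigma B\to\Box\varepsilon_v$ by P2. Lemma 4(c) gives (ii).

*$A=B\to C$, with $B$ NOI.* We prove (i) by downward induction on the nodes $w$ forcing $A$. If $w\Vdash C$, use (i) for $C$. Otherwise $w\nVdash B$, so $\mathsf{HA}\vdash\sigma B\to\varepsilon_w$ by (ii). In $\mathsf{HA}$, the assumptions $\alpha_w$ and $\sigma B$ then give $\alpha_v$ for some $v\succ w$. This gives $\sigma A$ by the downward induction, and hence $\sigma C$.

For (iii), take $v\succeq w$ with $v\Vdash B$ and $v\nVdash C$. Then

$$(\sigma B\to\sigma C)\ \rhd\ (\alpha_v\to\sigma C)\ \rhd\ (\alpha_v\to\varepsilon_v)\ \rhd\ \varepsilon_v\ \rhd\ \varepsilon_w .$$

The four steps use, in order, (i) for $B$, (iii) for $C$ with P3, the definition of $\varepsilon_v$, and Lemma 4(d). ∎

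**Proposition 6.** If a TNNIL formula $A$ fails at a node of a model, then $\mathsf{HA}\nvdash\Box\sigma A$ for some $\Sigma_1$-substitution $\sigma$.

*Proof.* Let $w\nVdash A$ and take $\sigma$ as above. Lemma 5(iii) and P2 give $\mathsf{HA}\vdash\Box\sigma A\to\Box\varepsilon_w$. Since $0Rw$, Lemma 4(c) gives $\mathsf{HA}\vdash\Box\varepsilon_w\to\varepsilon_0$. But $\varepsilon_0$ is false. ∎

## 5. Two modal lemmas

**Lemma 7 (reduction to TNNIL).** From $A$ one can compute a TNNIL formula $A^+$ such that $\mathsf{iH}_\sigma$ proves $A^+\to A$ and $\Box A\to\Box A^+$.

*Proof.* Let $\Phi$ be the set of subformulas of $A$, where boxed formulas are treated as atoms. Let $N$ be the least class that contains the basic members of $\Phi$ and is closed under $\wedge$, $\vee$, and $D\mapsto(P\to D)$ for basic $P\in\Phi$. Write $\equiv$ for equivalence in $\mathsf{IPC}$.

Call $D$ *reducible* if there is $D^*\in N$ with $D\blacktriangleright D^*$ and $\mathsf{IPC}\vdash D^*\to D$. Rules A1–A3, B1 and B3 give two closure properties.

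- Basic members of $\Phi$ are reducible, and the operations generating $N$ preserve reducibility.
- If $D\blacktriangleright D_1$, $\mathsf{IPC}\vdash D_1\to D$, and $D_1$ is reducible, then so is $D$. In particular, reducibility respects $\equiv$.

Write $\Gamma\Rightarrow C$ for $\bigwedge\Gamma\to C$. We claim that $\Gamma\Rightarrow C$ is reducible for all $\Gamma\subseteq\Phi$ and $C\in\Phi$. The proof is by induction on $|\Phi\setminus\Gamma|$.

If $\Gamma$ contains a conjunction but not both conjuncts, add them and use the induction hypothesis. If $\Gamma$ contains $E\vee F$ but neither disjunct, then $\Gamma\Rightarrow C$ is equivalent to the conjunction of $\Gamma\cup\{E\}\Rightarrow C$ and $\Gamma\cup\{F\}\Rightarrow C$, and the induction hypothesis again applies. Assume from now on that neither case occurs.

For $E\in\Phi$, define $E'$ as follows. The operation fixes basic formulas, commutes with $\wedge,\vee$, and satisfies

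$$(G\to H)'=\begin{cases}H'&\text{if }G\in\Gamma,\\ G\to H&\text{otherwise.}\end{cases}$$

Induction on $E$ shows two things.

- (α) $E\leftrightarrow E'$ follows in $\mathsf{IPC}$ from the members of $\Gamma$ shorter than $E$.
- (β) $E'$ is built by $\wedge,\vee$ from basic members of $\Phi$ and implications $(G\to H)\in\Phi$ with $G\notin\Gamma$.

Let $\Pi$ be the set of basic members of $\Gamma$. Let $E_i\to F_i$ list the implications in $\Gamma$ with $F_i\notin\Gamma$, and put $B=\bigwedge_i(E_i'\to F_i)$. Then

$$\textstyle\bigwedge\Gamma\ \equiv\ \bigwedge\Pi\wedge B.\tag{8}$$

The implication from left to right follows from (α). For the converse, derive the members of $\Gamma$ in order of length. Basic members lie in $\Pi$. Conjunctions, disjunctions and unlisted implications follow from shorter members. Listed implications follow from $B$ and shorter members, by (α).

Put

$$D:=\Big(\Pi\Rightarrow\ [\textstyle\bigwedge\Gamma]C'\vee\bigvee_i[\bigwedge\Gamma]E_i'\Big).$$

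By (α), (8), B2 and repeated use of B3,

$$(\Gamma\Rightarrow C)\ \equiv\ \big(\Pi\Rightarrow(B\to C')\big)\ \blacktriangleright\ \Big(\Pi\Rightarrow[B]C'\vee\textstyle\bigvee_i[B]E_i'\Big)\ \equiv\ D.$$

If the list is empty, then $B=\top$ and A1 suffices in place of B2.

The formula $D$ is reducible. Indeed, for each implication $G\to H$ in (β), the formula $[\bigwedge\Gamma]\,(G\to H)$ is equivalent to $\Gamma\cup\{G\}\Rightarrow H$, to which the induction hypothesis applies. Since $F_i\notin\Gamma$, the formula

$$D_1:=D\wedge\textstyle\bigwedge_i\big(\Gamma\cup\{F_i\}\Rightarrow C\big)$$

is reducible too. We have $(\Gamma\Rightarrow C)\blacktriangleright D_1$ by A1 and A3.

Conversely, assume $D_1$ and $\Gamma$ in $\mathsf{IPC}$. Under $\Gamma$, each $[\bigwedge\Gamma]E'$ is equivalent to $E$, so $D$ gives $C\vee\bigvee_iE_i$. Each $E_i$ gives $F_i$, and hence $C$. Thus $\mathsf{IPC}\vdash D_1\to(\Gamma\Rightarrow C)$, which proves the claim.

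The argument is effective. Taking $\Gamma=\varnothing$ and $C=A$, we compute $A^*\in N$ with

$$\mathsf{IPC}\vdash A^*\to A\qquad\text{and}\qquad A\blacktriangleright A^*.\tag{9}$$

By recursion on modal depth, let $A^+$ result from $A^*$ by replacing each outermost $\Box G$ with $\Box G^+$. Then $A^+$ is TNNIL. The induction hypothesis and necessitation give $\mathsf{iH}_\sigma\vdash\Box G\leftrightarrow\Box G^+$. Hence $\mathsf{iH}_\sigma$ proves $A^+\leftrightarrow A^*$ and $\Box A^+\leftrightarrow\Box A^*$, and the lemma follows from (9). ∎

**Lemma 8 (finite countermodels).** Let $A$ be a TNNIL formula with $s$ subformulas. If $\mathsf{iH}_\sigma\nvdash A$, then $A$ fails in a model with at most $2^s$ nodes.

*Proof.* Write $\Delta\vdash B$ if $B$ follows from $\Delta$ and theorems of $\mathsf{iH}_\sigma$ by modus ponens. Put $B^\circ:=\boxdot(B^l)$. The following are theorems of $\mathsf{iH}_\sigma$.

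- (a) $B^\circ\to B$ and $B^\circ\to\Box B^\circ$. The first holds because $B^l\to B$, by induction on $B$. The second holds in $\mathsf{iK4}$.
- (b) $(B\wedge C)^\circ\leftrightarrow B^\circ\wedge C^\circ$ and $(B\vee C)^\circ\leftrightarrow B^\circ\vee C^\circ$. For the latter, note that $(B\vee C)^\circ=\boxdot(B^\circ\vee C^\circ)$ and use (a).
- (c) $B^\circ\leftrightarrow B$ for NOI $B$. For basic $B$, this holds because $B\to\Box B$. The general case follows by (b).
- (d) $\Box B\leftrightarrow\Box(B^\circ)$. This follows from the extended Leivant principle and (a).
- (e) $(B\to C)^\circ\leftrightarrow\boxdot(B^\circ\to C^\circ)$ for NOI $B$. The left side is $\boxdot(B\to C^l)$. Since $B\to\Box B$ by (a) and (c), this is equivalent to $\boxdot(B\to\boxdot C^l)$. Now use (c).

A *prime theory* is a consistent $\vdash$-closed set that contains a disjunct of each disjunction in it. By the usual Lindenbaum argument, if $\Delta\nvdash C$, then some prime theory includes $\Delta$ and omits $C$.

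The *trace* of a prime theory $T$ is the set of subformulas $B$ of $A$ with $B^\circ\in T$. Let $K$ be the set of traces, ordered by inclusion. Put $w\Vdash p$ iff $p\in w$, and

$$wRv\quad\text{iff}\quad w\subsetneq v\ \text{ and }\ B\in v\text{ whenever }\Box B\in w .$$

This satisfies (4), and $|K|\le2^s$.

We show by induction on subformulas $B$ of $A$ that $w\Vdash B$ iff $B\in w$. Atoms are immediate, and (b) handles $\wedge,\vee$. An implication in $w$ is forced at $w$ by (e) and the induction hypothesis. A boxed formula in $w$ is forced by the definition of $R$ and the induction hypothesis. For the two remaining cases, let $w$ be the trace of $T$.

*Suppose $(B\to C)\notin w$.* Let $\Delta=\{D^\circ:D\in w\}\subseteq T$. By (a), $\Delta\vdash\Box\bigwedge\Delta$. So $\Delta,B^\circ\vdash C^\circ$ would give $\Delta\vdash\boxdot(B^\circ\to C^\circ)$, and (e) would put $B\to C$ in $w$. Hence some prime theory includes $\Delta\cup\{B^\circ\}$ and omits $C^\circ$. Its trace extends $w$, contains $B$ and omits $C$. Thus $w\nVdash B\to C$.

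*Suppose $\Box B\notin w$.* By (c) and (d), $\Box(B^\circ)\notin T$. Let $\Delta=\{D^\circ:D\in w\text{ or }\Box D\in w\}$. By (a) and (d), $\Box\bigwedge\Delta\in T$. So $\Delta,\Box(B^\circ)\vdash B^\circ$ would put $\Box(\Box(B^\circ)\to B^\circ)$ in $T$, and Löb's axiom would give $\Box(B^\circ)\in T$.

Hence some prime theory includes $\Delta\cup\{\Box(B^\circ)\}$ and omits $B^\circ$. Its trace $v$ includes $w$ and every $D$ with $\Box D\in w$. Moreover, $\Box B\in v\setminus w$ and $B\notin v$. Thus $wRv$, and $w\nVdash\Box B$.

Finally, $\nvdash A$ implies $\nvdash A^\circ$ by (a). So some trace omits $A$, and $A$ fails at that node. ∎

## 6. Proof of the theorem

Let $s$ be the number of subformulas of $A^+$. We show that the following are equivalent.

1. $\mathsf{iH}_\sigma\vdash A$.
2. $\mathsf{HA}\vdash\sigma A$ for every $\Sigma_1$-substitution $\sigma$.
3. $A^+$ holds at every node of every model with at most $2^s$ nodes.

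Proposition 3 gives $1\Rightarrow2$.

Assume 2. Then $\mathsf{HA}\vdash\Box\sigma A$ for every $\sigma$. By Lemma 7 and Proposition 3, $\mathsf{HA}\vdash\Box\sigma(A^+)$ for every $\sigma$. Proposition 6 now gives 3.

Assume 3. Lemma 8 gives $\mathsf{iH}_\sigma\vdash A^+$, and Lemma 7 gives 1.

Since $A^+$ is computable from $A$ and only its variables matter, condition 3 is a finite check. Hence $\mathsf{iH}_\sigma$ is decidable. ∎

The by-product obtained in [1] follows as well.

**Corollary.** $\mathsf{HA}+\Box\bot$ has the de Jongh property: if $A$ is box-free and $\mathsf{IPC}\nvdash A$, then $\mathsf{HA}+\Box\bot\nvdash\sigma A$ for some $\Sigma_1$-substitution $\sigma$.

*Proof.* By (9), the box-free TNNIL formula $A^*$ is not provable in $\mathsf{IPC}$, so it fails in a finite intuitionistic Kripke model. Taking $R=\varnothing$ gives a model refuting $\Box\bot\to A^*$. Proposition 6 yields $\sigma$ with $\mathsf{HA}\nvdash\Box(\Box\bot\to\sigma A^*)$. By (9) and B3, $(\Box\bot\to A)\blacktriangleright(\Box\bot\to A^*)$. Hence $\mathsf{HA}\nvdash\Box\bot\to\sigma A$, by Proposition 3. ∎
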